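\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exple}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\mathrm{tr}}

\title{A short proof of Bacher's bounds\\ for the number of perfect lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract: We give a short self-contained proof of Bacher's theorem that
the number $p_d$ of similarity classes of perfect lattices of dimension $d$ lies
between $e^{d^{1-\epsilon}}$ and $e^{d^{3+\epsilon}}$ for large $d$.
Both bounds are obtained by counting matrices.}
\vskip.5cm

\section{Main result}

Let $\Lambda$ be a lattice spanning a Euclidean space $E$ of dimension $d$.
Its shortest non-zero elements are its \emph{minimal vectors}, and their squared
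length is its \emph{minimum}. Throughout the paper we write $n=\binom{d+1}{2}$
for the dimension of the space of symmetric tensors in $E\otimes E$.
One calls $\Lambda$ \emph{perfect} if this space is spanned by the tensors
$v\otimes v$ with $v$ minimal. Let $p_d$ be the number of similarity classes of
perfect lattices of dimension $d$. This is also the number of isomorphism classes
of primitive integral perfect lattices of dimension $d$, see Section \ref{sectperf}.

Our aim is a simple proof of the main theorem of \cite{B}:

\begin{thm}[Bacher]\label{thmmain}
Given $\epsilon>0$, all sufficiently large $d$ satisfy
$$e^{d^{1-\epsilon}}<p_d<e^{d^{3+\epsilon}}\ .$$
\end{thm}

The two inequalities come from the explicit estimates of Theorems
\ref{thmlower} and \ref{thmupper}, whose proofs are independent of each other.

Bacher's lower bound rests on an induction started by a machine computation and
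on a long combinatorial analysis of isomorphisms. Moshchevitin \cite{Mo1}
recently obtained the much better bound $\exp(\frac12d^2\log d-O(d^2))$ by
enlarging the root lattice $A_d$ without changing its minimal vectors. He finds
such enlargements by averaging modulo a large prime and separates them by means
of their duals. The idea of enlarging $A_d$, which we also use, is thus his.
We write the lattices down explicitly, one for every square matrix of a certain
size over $\mathbb F_2$, by lifting binary codes in the manner of Leech and
Sloane (see Chapter 5 of \cite{CS}). Their minimal vectors can be read off
directly and a trivial count disposes of isomorphisms. No averaging, estimate
for lattice points or duality is needed.

The upper bound of \cite{B}, which improved on Soul\'e \cite{S}, combines an
index estimate from Minkowski's theorem, an enumeration of overlattices and a
localisation of minimal vectors. Van Woerden \cite{W} reached $e^{O(d^2\log d)}$
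by estimating volumes of Vorono\"{\i} domains with the help of
Korkine--Zolotarev reduction and a transference theorem. A combinatorial
approach of M\'enab\'e \cite{Me} gives a doubly exponential bound.
We encode a perfect lattice by a single integral matrix $\sum v_iv_i^t$ of small
determinant, and we count such matrices as in Hermite's proof of the finiteness
of class numbers. The sum over all pairs of minimal vectors is a known tool for
testing equivalence, see \cite{Ba}, Lemma 5.3 of \cite{CN} or Proposition 2.2 of
\cite{DEKM}. The trace computation in Lemma \ref{lemkey} is the one showing that
Vorono\"{\i} domains do not overlap, see Lemma 3.2 of \cite{W}. We know of no
earlier use of these matrices for bounding $p_d$.

The proof of Theorem \ref{thmmain} ends in Section \ref{sectproof} and depends
on none of the cited works. Its only classical ingredient, Hermite's inequality,
is proved in Section \ref{secthermite}. A final digression shows that the same
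lemmas also give the true order of growth of $\log p_d$.

\section{Perfection}\label{sectperf}

A lattice with a chosen basis is the same as $\mathbb Z^d$ together with a
positive definite Gram matrix $Q$. We call $Q$ a \emph{perfect form} if the
lattice is perfect and has minimum $1$. This means that $x^tQx\geq1$ for all
non-zero $x\in\mathbb Z^d$, with equality for some vectors $v_1,\dots,v_n$ such
that $v_1v_1^t,\dots,v_nv_n^t$ is a basis of the space of symmetric matrices.

In this case $Q$ is the only symmetric solution $X$ of the linear system
\begin{equation}\label{system}
v_i^tXv_i=\tr(Xv_iv_i^t)=1,\qquad i=1,\dots,n.
\end{equation}
In particular $Q$ is rational, and exactly one positive multiple of $Q$ has
coprime integral entries. The two descriptions of $p_d$ given above therefore agree.

\begin{exple}\label{explAd}
The root lattice $A_d=\{x\in\mathbb Z^{d+1}\mid\sum x_i=0\}$ has dimension $d$ and
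minimum $2$. Its minimal vectors are the $d(d+1)$ differences $e_i-e_j$ of two
distinct standard basis vectors. The $n$ tensors $(e_i-e_j)\otimes(e_i-e_j)$ with
$i<j$ are linearly independent, since only one of them involves a given
$e_i\otimes e_j$. Hence every $d$-dimensional lattice having the same minimal
vectors as a rescaled copy of $A_d$ is perfect.
\end{exple}

\section{The lattices $L_d(M)$: Construction and result}

Let $d\geq12$ and $k=\lfloor d/12\rfloor$. A $k\times k$ matrix $M$ over
$\mathbb F_2$ defines the linear code
$$C(M)=\{(\underbrace{u,\dots,u}_{10\text{ times}},Mu,Mu,0,\dots,0)\mid
u\in\mathbb F_2^k\}\subset\mathbb F_2^{d+1}$$
and the lattice
$$L_d(M)=\{x\in A_d\mid x\bmod 2\in C(M)\}\ ,$$
which lies between $2A_d$ and $A_d$.

\begin{thm}\label{thmlower}
The $2^{k^2}$ lattices $L_d(M)$ are perfect and distinct, and at most
$(d(d+1))^d$ of them belong to any one similarity class. Consequently
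$$p_d\geq\frac{2^{\lfloor d/12\rfloor^2}}{(d(d+1))^d}\ .$$
\end{thm}

\section{Proof of Theorem \ref{thmlower}}

There is no need to decide which of these lattices are similar:

\begin{lem}\label{lemiso}
Let $R$ be a finite set spanning a Euclidean space $E$ of dimension $d$.
A similarity class contains at most $|R|^d$ lattices in $E$ whose set of minimal
vectors is $R$.
\end{lem}

\begin{proof}
Fix one such lattice. Each of them is its image under a linear similarity mapping
$R$ to $R$. This map is determined by the images of $d$ fixed linearly
independent elements of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
A vector of $L_d(M)$ outside $2A_d$ reduces to a codeword with $u\neq0$. It has at
least ten odd coordinates and thus squared length at least $10$. Since $2A_d$
has minimum $8$, the lattices $L_d(M)$ and $2A_d$ have the same minimal vectors.
Example \ref{explAd} gives perfection, and Lemma \ref{lemiso} gives the assertion
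on similarity classes.

Every word of $C(M)$ has an even number of ones. Changing half of them to $-1$
lifts the word to $A_d$. The reduction of $L_d(M)$ modulo $2$ is therefore all of
$C(M)$, and this code determines $M$.
\end{proof}

\begin{rem}
Any two words of $C(M)$ are orthogonal modulo $2$. The lattices
$\frac1{\sqrt2}L_d(M)$ are thus integral of minimum $4$, as are those of
\cite{B}. They are not generated by their minimal vectors, a property which
perfection does not require.
\end{rem}

\section{Hermite's inequality}\label{secthermite}

We set $H_d=(4/3)^{d(d-1)/2}$ and write $\det\Lambda$ for the determinant of a
Gram matrix of $\Lambda$.

\begin{prop}[Hermite]\label{prophermite}
Every $d$-dimensional lattice $\Lambda$ has a basis with
$|b_1|^2\cdots|b_d|^2\leq H_d\det\Lambda$. Equivalently, for every positive
definite $d\times d$ matrix $S$ there is $U\in\mathrm{GL}_d(\mathbb Z)$ such that
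the diagonal entries of $USU^t$ have product at most $H_d\det S$.
\end{prop}

\begin{proof}
We recall the usual induction, the case $d=1$ being trivial. Let $b_1$ be a
minimal vector and let $\pi$ be the orthogonal projection onto $b_1^\perp$. The
lattice $\pi(\Lambda)$ has determinant $\det\Lambda/|b_1|^2$. Lift the basis of
$\pi(\Lambda)$ given by induction to vectors $b_i=\pi(b_i)+t_ib_1\in\Lambda$ with
$|t_i|\leq\frac12$, for $i=2,\dots,d$. Then $b_1,\dots,b_d$ is a basis of
$\Lambda$, and $|b_1|\leq|b_i|$ implies $|b_i|^2\leq\frac43|\pi(b_i)|^2$ for
$i\geq2$. We conclude since $H_d=(4/3)^{d-1}H_{d-1}$.
\end{proof}

\section{An upper bound from barycentres}

\begin{thm}\label{thmupper}
For all $d\geq1$ we have $p_d\leq(3d^3)^{d^2/2}H_d^{3d}$.
\end{thm}

Given a perfect form $Q$ and any choice of $v_1,\dots,v_n$ as in Section
\ref{sectperf}, we call
$$S=v_1v_1^t+\dots+v_nv_n^t$$
a \emph{barycentre} of $Q$. This matrix is integral and satisfies $\tr(QS)=n$.
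It is positive definite because the $v_i$ span $\mathbb R^d$.
Theorem \ref{thmupper} rests on the following fact:

\begin{lem}\label{lemkey}
Two perfect forms with a common barycentre are equal.
\end{lem}

\begin{proof}
Suppose that the barycentre $S=\sum v_iv_i^t$ of $Q$ is also a barycentre of
$Q'$. Then
$$n=\tr(Q'S)=\sum_{i=1}^nv_i^tQ'v_i\ .$$
Each of the $n$ summands is at least $1$, so all of them equal $1$.
Thus $Q'$ solves (\ref{system}) and $Q'=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}]
Represent a similarity class by a perfect form $Q$ with a barycentre $S$.
Since $Q$ has minimum $1$, Proposition \ref{prophermite} gives
$1\leq H_d\det Q$. The eigenvalues of $QS$ are those of $Q^{1/2}SQ^{1/2}$. They
are positive with sum $n$, so their product is at most $(n/d)^d\leq d^d$. Hence
$$\det S\leq d^d/\det Q\leq d^dH_d\ .$$
A change of basis $U\in\mathrm{GL}_d(\mathbb Z)$ replaces $v_i$, $Q$ and $S$ by
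$Uv_i$, $(U^{-1})^tQU^{-1}$ and $USU^t$. By Proposition \ref{prophermite}, now
applied to $S$, we may therefore assume that
\begin{equation}\label{diag}
S_{11}S_{22}\cdots S_{dd}\leq N,\qquad\text{where }N=d^dH_d^2\ .
\end{equation}
Different similarity classes give different matrices $S$ by Lemma \ref{lemkey}.

It remains to count positive definite integral matrices satisfying (\ref{diag}).
There are at most $N^d$ possible diagonals. Once the diagonal is fixed, the
inequality $S_{ij}^2\leq S_{ii}S_{jj}$ leaves at most
\begin{equation}\label{offdiag}
\prod_{i<j}3\sqrt{S_{ii}S_{jj}}\leq3^{d(d-1)/2}N^{(d-1)/2}
\end{equation}
choices for the other entries. Thus
$p_d\leq3^{d^2/2}N^{3d/2}=(3d^3)^{d^2/2}H_d^{3d}$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sectproof}

\begin{proof}
Taking logarithms in Theorems \ref{thmlower} and \ref{thmupper} gives
$$\frac{\log2}{144}\,d^2-O(d\log d)\leq\log p_d\leq
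\frac{3\log(4/3)}{2}\,d^3+O(d^2\log d)\ .$$
For large $d$, the left side exceeds $d^{1-\epsilon}$ and the right side is
smaller than $d^{3+\epsilon}$.
\end{proof}

\section{Digression: The true order of growth}

Theorem \ref{thmmain} does not depend on this section, in which we allow
ourselves some standard results.

\begin{prop}\label{propsharp}
We have $\frac12d^2\log d-O(d^2)\leq\log p_d\leq2d^2\log d+O(d^2)$.
\end{prop}

The lower bound and the construction behind it are due to Moshchevitin
\cite{Mo1}. We merely replace his study of dual lattices by Lemma \ref{lemiso}.
In the upper bound, the estimate of \cite{W} gives the constant $5/2$ instead of
$2$, see \cite{Mo2}, where a possible improvement to $9/4$ is mentioned.

\begin{proof}
For the upper bound we use two known inequalities. By Minkowski's theorem,
Hermite's constant satisfies $\gamma_d\leq d$, that is, $\det Q\geq d^{-d}$ if
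$Q$ has minimum $1$. By Theorem 2.3 of \cite{LLS}, every $d$-dimensional lattice
$\Lambda$ has a basis with
$$\prod_{i=1}^d|b_i|^2\leq\gamma_d^d\Big(\prod_{i=1}^d\frac{i+3}4\Big)\det\Lambda
\leq d^{2d}\det\Lambda\ .$$
Substituting these for the two uses of Proposition \ref{prophermite}, we get
(\ref{diag}) with $N=d^{4d}$. The number of possible diagonals is at most
$$\sum_{a_1,\dots,a_d\geq1}\Big(\frac N{a_1\cdots a_d}\Big)^2\leq2^dN^2\ .$$
Multiplying by (\ref{offdiag}) yields $p_d\leq3^nd^{2d(d+3)}$.

For the lower bound, let $V_d=d^{-d/2}e^{O(d)}$ be the volume of the unit ball of
$\mathbb R^d$ and put $T=1/(2^{d+1}V_d)$. For large $d$, Bertrand's postulate
provides a prime $q$ with $\sqrt d\leq T/2\leq q\leq T$. The lines of the
$\mathbb F_q$-vector space $A_d/qA_d$ lift to at least $q^{d-1}$ sublattices of
$A_d$, and each vector of $A_d\setminus qA_d$ belongs to exactly one of them.
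At most $V_d(2q)^d\leq q^{d-1}/2$ vectors of $A_d$ have length at most
$q\sqrt2$. Indeed, after deleting the last coordinate, they are the centres of
non-overlapping unit cubes in a ball of radius $q\sqrt2+\sqrt d/2\leq2q$.
So at least $q^{d-1}/2$ of these sublattices have the same minimal vectors as
$qA_d$. Example \ref{explAd} and Lemma \ref{lemiso} give
$p_d\geq\frac12q^{d-1}(d(d+1))^{-d}$, and $\log q=\frac d2\log d-O(d)$.
\end{proof}

\end{document}
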